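\documentclass[11pt, reqno]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\conj}{\mathbf{conj}}
\DeclareMathOperator{\Var}{Var}

\title[Sharp correlation of marked length spectra]{Sharp correlation of marked length spectra in coarse negative curvature}
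\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantrell and Reyes bounded the exponential growth rate of any set of conjugacy classes on which two metrics on a hyperbolic group have nearly equal normalised translation lengths. We prove that their bound is attained for every pair of metrics that are not roughly similar, and we find the exact order of growth. For each $\ep>0$, the number of classes of length at most $T$ on which the normalised lengths differ by at most $\ep$ is comparable to $e^{(v-\beta)T}/T^{3/2}$, where $v-\beta$ is their exponent. No regularity or arithmetic hypothesis is needed, and in this generality the estimate cannot be upgraded to an asymptotic formula. We also show that Manhattan curves have locally Lipschitz derivative. The proofs use fluctuation theory for random walks and harmonic quasimorphisms.
\end{abstract}

\maketitle

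\section{Introduction}

Consider two distinct points in the Teichm\"uller space of a closed surface. Their marked length spectra differ, but many closed geodesics have almost the same length for both. Schwartz and Sharp \cite{SS} counted these geodesics and obtained an asymptotic formula of the shape $Ce^{\alpha T}/T^{3/2}$. Sharp \cite{Sharp} then showed how to read $\alpha$ from the Manhattan curve of the pair. The formula has been extended to variable negative curvature by Dal'bo \cite{Dalbo}, to Hitchin representations by Dai and Martone \cite{DM}, and to strongly hyperbolic metrics satisfying an independence condition by Cantrell \cite{Cmix}. These results rest on thermodynamic formalism for H\"older potentials.

In this paper we study the same count for arbitrary coarse metrics on a hyperbolic group, where no H\"older potential is available.

\subsection{The coarse geometric setting}
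Let $\G$ be a non-elementary hyperbolic group with identity $o$ and set of conjugacy classes $\conj$. We denote by $\Dc_\G$ the set of left-invariant, Gromov hyperbolic pseudo metrics on $\G$ that are quasi-isometric to a word metric. Each $d\in\Dc_\G$ has a translation length function $\ell_d[x]=\lim_n d(o,x^n)/n$ and an exponential growth rate $v_d>0$. We call $d,d_\ast\in\Dc_\G$ \emph{roughly similar} if $d_\ast-\tau d$ is bounded for some $\tau>0$. Their \emph{Manhattan curve} is the convex function $\theta=\theta_{d_\ast/d}$ whose value at $t\in\R$ is the abscissa of convergence of
\[
b\mapsto\sum_{x\in\G}e^{-td_\ast(o,x)-bd(o,x)}.
\]
Following Cantrell and Reyes \cite{CR}, put
\[
\beta(d,d_\ast)=\sup_{0\le t\le v_{d_\ast}}\Big(v_d-\frac{v_d}{v_{d_\ast}}\,t-\theta(t)\Big).
\]

Their main theorem \cite[Thm.~1.4]{CR} says that if $d,d_\ast$ are not roughly similar, then $\beta(d,d_\ast)>0$, and any $E\subset\conj$ on which $v_d\ell_d-v_{d_\ast}\ell_{d_\ast}=o(\ell_d)$ has exponential growth rate at most $v_d-\beta(d,d_\ast)$. They asked whether this bound is attained. The answer is yes in the settings of the first paragraph. It is also yes for pairs of word metrics and for pairs of cubulations \cite[Thm.~4.1]{CR}, \cite{CRcube}. There the lengths lie in a lattice and are computed by a finite automaton, and \cite{CRcube} obtains the exponential rate even for errors of size $O(1/T)$. For general pairs, the closest results we know are large deviation principles \cite{CT,CCCR}, which only control $\ell_{d_\ast}$ up to an error $o(\ell_d)$.

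\subsection{Main results}
We answer the question for all pairs, and we determine the count up to a multiplicative constant.

\begin{theorem}\label{thm.main}
Let $\G$ be a non-elementary hyperbolic group, let $d,d_\ast\in\Dc_\G$ be not roughly similar, and write $\beta=\beta(d,d_\ast)$. For every $\ep>0$ there is $C\ge1$ such that for all large $T$,
\[
\frac1C\,\frac{e^{(v_d-\beta)T}}{T^{3/2}}\le
\#\big\{[x]\in\conj:\ \ell_d[x]\le T,\ |v_d\ell_d[x]-v_{d_\ast}\ell_{d_\ast}[x]|\le\ep\big\}
\le C\,\frac{e^{(v_d-\beta)T}}{T^{3/2}}.
\]
\end{theorem}

This is a special case of an estimate for all slopes and for windows of varying width. Set
\[
N_\lambda(T,L)=\#\{[x]\in\conj:\ \ell_d[x]\le T,\ |\ell_{d_\ast}[x]-\lambda\ell_d[x]|\le L\}.
\]

\begin{theorem}\label{thm.slopes}
Let $d,d_\ast\in\Dc_\G$ be not roughly similar. Take $t\in\R$ and put $\lambda=-\theta'(t)$ and $h=\theta(t)+\lambda t$. Then $h>0$, and for every $\ep>0$ there is $C\ge 1$ such that for all large $T$,
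\begin{align*}
N_\lambda(T,L)&\le C\,\frac{e^{hT}}{T^{3/2}}\int_{-L}^Le^{tu}\,du&&\text{for all } L\ge\ep,\\
N_\lambda(T,L)&\ge \frac1C\,\frac{e^{hT}}{T^{3/2}}\int_{-L}^Le^{tu}\,du&&\text{for all } \ep\le L\le\sqrt T.
\end{align*}
\end{theorem}

\begin{remark*}
$1)$ As $t$ varies, $\lambda$ takes every value strictly between the infimum and the supremum of $\ell_{d_\ast}/\ell_d$ on non-torsion classes \cite[Cor.~3.3]{CT}.

\noindent $2)$ Let $f\ge0$ be non-decreasing and suppose that $|v_d\ell_d-v_{d_\ast}\ell_{d_\ast}|\le f(\ell_d)$ on $E$. The upper bound shows that $E$ has $O\big(e^{(v_d-\beta)T+f(T)}/T^{3/2}\big)$ classes with $\ell_d\le T$. This sharpens the inequality of \cite[Thm.~1.4]{CR}.
\end{remark*}

One might hope to take $\ep=0$ in Theorem \ref{thm.main}. One might also hope for an asymptotic formula when $d,d_\ast$ are \emph{independent}, meaning that $p\ell_d+q\ell_{d_\ast}$ is integer valued only for $p=q=0$. This is the usual hypothesis in the H\"older setting. Both statements are false.

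\begin{proposition}\label{prop.examples}
Let $\G$ be the free group of rank two.
\begin{enumerate}
\item There are $d,d_\ast\in\Dc_\G$ with $v_d\ell_d[x]\ne v_{d_\ast}\ell_{d_\ast}[x]$ for all $x\neq o$.
\item There are independent $d,d_\ast\in\Dc_\G$ such that, for every $\ep>0$, the count in Theorem \ref{thm.main} divided by $e^{(v_d-\beta)T}/T^{3/2}$ has no limit as $T\to\infty$.
\end{enumerate}
\end{proposition}

\subsection{Subset rigidity}
Cantrell \cite{Cquant} recently proved that a set of conjugacy classes whose density decays more slowly than $T^{-1/2}$ is spectrally rigid. His results cover negatively curved Riemannian metrics, and $\mathrm{CAT}(-1)$ actions when density is measured with a word metric. In those settings the number of all classes has order $e^{vT}/T$, so the next corollary extends his criterion to arbitrary metrics and arbitrary reference metrics.

\begin{corollary}\label{cor.rigid}
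Let $d_0\in\Dc_\G$ and suppose that $E\subset\conj$ satisfies
\[
\limsup_{T\to\infty}\ T^{3/2}e^{-v_{d_0}T}\,\#\{[x]\in E:\ell_{d_0}[x]\le T\}=\infty.
\]
If $d,d_\ast\in\Dc_\G$ and $\ell_d-\ell_{d_\ast}$ is bounded on $E$, then $\ell_d=\ell_{d_\ast}$ on $\conj$. For every $\G$ and $d_0$, this fails if the limit superior is only assumed to be positive.
\end{corollary}

\subsection{Manhattan curves and quasimorphisms}
Manhattan curves of pairs that are not roughly similar are known to be $C^1$ \cite{CT} and strictly convex \cite{CR}; see also \cite{CCCR}. We obtain second order bounds.

\begin{theorem}\label{thm.manhattan}
If $d,d_\ast\in\Dc_\G$ are not roughly similar, then for every compact interval $I$ there is $C\ge1$ such that
\[
C^{-1}(t'-t)\le\theta'(t')-\theta'(t)\le C(t'-t)\quad\text{for all $t<t'$ in $I$}.
\]
\end{theorem}

We do not know whether $\theta$ is always $C^2$; compare \cite[Question~7.20]{JMG}.

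Coarse geometry only determines lengths up to an additive constant, so it does not by itself reach small $\ep$. For that we use the following result. A \emph{quasimorphism} on a semigroup $G$ is a function $\psi:G\to\R$ for which $\psi(xy)-\psi(x)-\psi(y)$ is bounded. Its \emph{homogenisation} is $\ov\psi(x)=\lim_n\psi(x^n)/n$.

\begin{theorem}\label{thm.qm}
Let $\psi$ be a quasimorphism on a countable semigroup $G$ that is unbounded above and below. For all $L,\ep>0$ there is a finite set $\mathcal F\subset G$ with the following property: if $x\in G$ and $|\psi(x)|\le L$, then $|\ov\psi(xf)|\le\ep$ for some $f\in\mathcal F$.
\end{theorem}

The statement is in the spirit of the lemma of Abels, Margulis and Soifer \cite{AMS}. We now outline the proof of Theorem \ref{thm.slopes}.
\begin{enumerate}
\item Along a random geodesic, $d_\ast$ behaves like a random walk, except that each cut or concatenation distorts probabilities by a bounded factor. We can therefore afford only boundedly many cuts.
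\item The decomposition of a walk at its maximum, which goes back to Sparre Andersen \cite{SA} (see \cite[Ch.~XII]{Feller}), needs a single cut. We use it to prove two-sided local limit bounds, which give the count for wide windows.
\item Theorem \ref{thm.qm} moves each element counted in a wide window into a window of width $\ep$, at bounded cost.
\end{enumerate}

\subsection*{Organisation}
Section \ref{sec.prelim} collects facts about hyperbolic groups. Section \ref{sec.walk} contains the local limit bounds, and Section \ref{sec.qm} the proof of Theorem \ref{thm.qm}. In Section \ref{sec.count} we prove Theorems \ref{thm.main}, \ref{thm.slopes} and \ref{thm.manhattan}. Corollary \ref{cor.rigid} and Proposition \ref{prop.examples} are proved in Section \ref{sec.app}.

\section{Preliminaries}\label{sec.prelim}

The letters $C$ and $c$ denote positive constants that may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$.

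\subsection{Hyperbolic groups}
Fix a finite symmetric generating set of $\G$, with word length $|\cdot|$. Geodesics are taken in its Cayley graph. Let $\Vc_\G$ be the real linear span of $\Dc_\G$. For $\varphi\in\Vc_\G$ we write $\varphi(x)=\varphi(o,x)$ and $\ell_\varphi[x]=\lim_n\varphi(x^n)/n$. Then $\varphi(x^{-1})=\varphi(x)$ and $|\varphi(axb)-\varphi(x)|\le C(|a|+|b|)$. Elements of $\Dc_\G$ are roughly geodesic \cite{BS}, so the Morse lemma gives
\begin{equation}\label{eq.add}
|\varphi(x,z)+\varphi(z,y)-\varphi(x,y)|\le C_r
\end{equation}
whenever $z$ is within distance $r$ of a geodesic from $x$ to $y$.

We use the following standard facts \cite[Ch.~III.H and III.$\Gamma$]{BH}. Finite subgroups of $\G$ have order at most some $\kappa$, and centralisers of infinite order elements are virtually cyclic. Suppose that $x$ has minimal word length in its conjugacy class and that $|x|$ is large. Repeating a geodesic word for $x$ gives an $|x|$-local geodesic, which is a uniform quasi-geodesic. Hence $x$ has infinite order and, by \eqref{eq.add},
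\begin{equation}\label{eq.min}
|\varphi(x)-\ell_\varphi[x]|\le C.
\end{equation}
In particular, for $d\in\Dc_\G$ only finitely many classes have $\ell_d$ below any given bound. Finally, by \cite[Lem.~4.2]{CR}, for every $r$ and every class $[x]$,
\begin{equation}\label{eq.reps}
\#\{y\in[x]: d(y)\le\ell_d[x]+r\}\le C_r(\ell_d[x]+1).
\end{equation}

\subsection{A semigroup of aligned elements}
The next lemma is a form of the usual ping-pong argument.

\begin{lemma}\label{lem.G}
There are a subsemigroup $G\subset\G$ and a finite set $B\subset\G$ such that:
\begin{enumerate}
\item for $x,y\in G$, the point $x$ is uniformly close to any geodesic from $o$ to $xy$; and,
\item for every $x\in\G$ there are $a,b\in B$ with $axb\in G$.
\end{enumerate}
In particular, each $\varphi\in\Vc_\G$ restricts to a quasimorphism on $G$, and $\varphi-\ell_\varphi$ is bounded on $G$.
\end{lemma}

\begin{proof}
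Let $\gamma$ have infinite order. In $\ov\G=\G\cup\partial\G$, choose disjoint closed neighbourhoods $U^+,U^-$ of its attracting and repelling points, not containing $o$. Put
\[
G=\{x\in\G: x(\ov\G\setminus U^-)\subset U^+\}.
\]
This is a semigroup containing a power $\gamma^N$. If $x\in G$, then $x\in U^+$ and $x^{-1}\in U^-$. Gromov products between $U^-$ and $U^+$ are bounded, which gives (1).

If (2) fails, there are $x_n$ with $ax_nb\notin G$ whenever $|a|,|b|\le n$. Taking $a=\gamma^Nx_n^{-1}$ and $b=o$ shows that $|x_n|\to\infty$. Pass to a subsequence with $x_n^{\pm1}\to\xi^\pm\in\partial\G$. By minimality of the boundary action, there are $a,b$ such that $a\xi^+$ and $b^{-1}\xi^-$ are interior to $U^+$ and $U^-$ respectively. The maps $ax_nb$ converge to $a\xi^+$ uniformly outside any neighbourhood of $b^{-1}\xi^-$. So $ax_nb\in G$ for large $n$, a contradiction.
\end{proof}

\section{Local limit bounds for coarse walks}\label{sec.walk}

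A \emph{path} of length $n$ is a function $s:\{0,\dots,n\}\to\R$ with $s(0)=0$. The concatenation $s*s'$ follows the increments of $s$ and then those of $s'$. The reversal of $s$ is $\check s(k)=s(n)-s(n-k)$. For probability measures on paths, $\nu*\nu'$ is the law of the concatenation of independent samples, and $\check\nu$ is the law of the reversal. Let $A^K$ be the closed $K$-neighbourhood of a set of paths $A$ in the supremum norm. We write $\nu\approx_K\nu'$ if
\[
\nu(A)\le K\nu'(A^K)\quad\text{and}\quad\nu'(A)\le K\nu(A^K)\quad\text{for all }A.
\]

\begin{definition}
A \emph{coarse walk} is a sequence $(P_n)_{n\ge0}$ of finitely supported probability measures on paths of length $n$ such that, for some $K\ge1$:
\begin{itemize}
\item[(W1)] all increments have absolute value at most $K$;
\item[(W2)] $P_{n+m}\approx_KP_n*P_m$ for all $n,m$;
\item[(W3)] $\check P_n\approx_KP_n$ for all $n$; and,
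\item[(W4)] for every $L$ there are $g\geq 1$ and paths $u,u'$ in the support of $P_g$ with $u(g)-u'(g)>L$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm.walk}
Let $(P_n)$ be a coarse walk, and let $s(n)$ be the endpoint of a path with law $P_n$.
\begin{enumerate}
\item $P_n(|s(n)-y|\le1)\le Cn^{-1/2}$ for all $n\ge1$ and $y\in\R$.
\item $cn\le\Var s(n)\le Cn$ for all $n\ge n_0$.
\item If $\E s(n)/n\to\lambda$, then there is $r_0$ such that $P_n(|s(n)-\lambda n-y|\le r_0)\ge cn^{-1/2}$ for all large $n$ and all $|y|\le2\sqrt n$.
\end{enumerate}
The constants in (1) and (2) depend only on $K$ and on upper bounds for $g$, $1/P_g(u)$ and $1/P_g(u')$ in (W4), for finitely many $L$ determined by $K$.
\end{theorem}

Let $Q_n$ be the law of $w=s-s'$, where $s,s'$ are independent with law $P_n$. It is invariant under $w\mapsto-w$. By Fubini's theorem, the relations $\approx$ survive concatenation with an independent path and the formation of independent pairs, after increasing the constant. So there is $K_0$, depending only on $K$, such that $\check Q_n\approx_{K_0}Q_n$ and
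\[
P_{n_1+\dots+n_j}\approx_{K_0}P_{n_1}*\dots*P_{n_j}\qquad(j\le4),
\]
and such that the last relation also holds for $Q_n$ and for $P_n\otimes P_n$. We say that we \emph{cut} when we bound the left side above by the right side, and that we \emph{glue} when we do the opposite.

\subsection{Maxima and first passage times}
Define
\[
q_n(r)=Q_n(\max w\le r)\quad\text{and}\quad b_n(r)=Q_n(w(n)\ge\max w-r).
\]
Reversal and symmetry give $q_n(r)\le K_0b_n(r+K_0)$ and $b_n(r)\le K_0q_n(r+K_0)$.

\begin{lemma}\label{lem.persist}
For every $r\ge0$ we have $q_n(r)+b_n(r)\le C_r(n+1)^{-1/2}$.
\end{lemma}

\begin{proof}
By (W4) there is a path $e$ in the support of some $Q_g$ with $e(g)>r+2K_0$. Let $0\le k\le n$. Take $w_1$ of length $k$ with $w_1(k)\ge\max w_1-r$, and $w_2$ of length $n-k$ with $\max w_2\le r$. The path $w_1*e*(-e)*w_2$ is at most $w_1(k)+r$ outside the time interval $(k,k+2g)$, and it exceeds $w_1(k)+r+2K_0$ at time $k+g$. So every path within $K_0$ of it attains its maximum only in $(k,k+2g)$. Gluing gives
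\[
b_k(r)\,Q_g(e)^2\,q_{n-k}(r)\le K_0\,Q_{n+2g}\big(\text{the first maximum occurs in }(k,k+2g)\big).
\]
Summing over $k$, we get $\sum_{k=0}^nb_k(r)q_{n-k}(r)\le C_r$.

Cutting at time $k$ shows that $q_n(r)\le K_0q_k(r+K_0)\le K_0^2b_k(r+2K_0)$ for all $k\le n$. Therefore
\[
(n+1)\,q_n(r)^2\le K_0^3\sum_{k=0}^nb_k(r+2K_0)\,q_{n-k}(r+2K_0)\le C_r.
\]
The bound for $b_n$ follows from the bound for $q_n$.
\end{proof}

Let $H_k(j,r)$ be the set of paths $w$ of length $k$ with $\max w\le j+r$ and $w(k)\ge j-r$.

\begin{lemma}\label{lem.passage}
For every $r\ge0$ there are $g$ and $C_r$ such that for all $j,y\in\R$ and $m\ge0$,
\begin{equation}\label{eq.ladder}
\sum_{k\ge0}Q_k(H_k(j,r))\le C_r
\end{equation}
and
\begin{equation}\label{eq.swap}
\begin{split}
\sum_{k=0}^m\Pb\big(s_1-s_1'\in H_k(j,r),\ |s_1(k)&+s_2(m-k)-y|\le r\big)\\
&\le C_r\,P_{m+g}(|s(m+g)-y|\le C_r).
\end{split}
\end{equation}
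In the $k$th term, $s_1,s_1',s_2$ are independent with laws $P_k,P_k,P_{m-k}$.
\end{lemma}

\begin{proof}
Take $g,u,u'$ from (W4) with $L=2r+4K_0$. For a pair of paths $(s,s')$, let $\tau$ be the first time at which $s-s'$ exceeds $j+r+2K_0$. Let $s_2'$ be another independent path with law $P_{m-k}$, and consider the pair
\[
(s_1*u*s_2,\ s_1'*u'*s_2').
\]
If $s_1-s_1'\in H_k(j,r)$, then every pair $(s,s')$ within $K_0$ of this one has $k<\tau\le k+g$. If also $|s_1(k)+s_2(m-k)-y|\le r$, then $|s(m+g)-y|\le r+Kg+K_0$. By gluing, the $k$th term in \eqref{eq.swap} is at most
\[
\frac{K_0}{P_g(u)P_g(u')}\,(P_{m+g}\otimes P_{m+g})\big(k<\tau\le k+g,\ |s(m+g)-y|\le r+Kg+K_0\big).
\]
Each value of $\tau$ is allowed by at most $g$ values of $k$, so summing proves \eqref{eq.swap}. Omitting the endpoint condition and letting $m\to\infty$ proves \eqref{eq.ladder}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.walk}}

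\begin{proof}[Proof of (1)]
Suppose that $|w(n)|\le1$. Let $k$ be a time at which $w$ is maximal, and let $j=\lfloor w(k)\rfloor$. Cutting at $k$, and writing $r=2K_0+2$, we find that $Q_n(|w(n)|\le1)$ is at most
\[
K_0\sum_{k=0}^n\sum_{j\in\Z}Q_k(H_k(j,r))\,Q_{n-k}\big(\max w\le r,\ |w(n-k)+j|\le r\big).
\]
Sum over $n\le N$. By \eqref{eq.ladder} and Lemma \ref{lem.persist},
\[
\sum_{n\le N}Q_n(|w(n)|\le1)\le C\sum_{l\le N}q_l(r)\le C\sqrt{N+1}.
\]
So for each $n\ge1$ there is $m\le n/2$ with $Q_m(|w(m)|\le1)\le Cn^{-1/2}$.

Put $\pi_j=P_m(j\le s(m)<j+1)$. Then $\sum_j\pi_j^2\le Cn^{-1/2}$, and by the Cauchy--Schwarz inequality $\sum_j\pi_j\pi_{i-j}\le Cn^{-1/2}$ for every $i\in\Z$. Thus the endpoint of a path with law $P_m*P_m$ lies in any given unit interval with probability at most $Cn^{-1/2}$. The same holds for $P_m*P_m*P_{n-2m}$, and cutting finishes the proof.
\end{proof}

\begin{proof}[Proof of (2)]
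Call $k\geq1$ a \emph{record} of $w$ if $w(k)=\max_{i\le k}w(i)$. If $X$ is the number of records, then $\max w\le2KX$. For $k\le l$, cutting at $k$ and $l$ shows that both are records with probability at most $K_0b_k(2K_0)b_{l-k}(2K_0)$. Lemma \ref{lem.persist} then gives $\E X^2\le Cn$. By symmetry,
\[
\Var s(n)=\tfrac12\E w(n)^2=\E(w(n)^+)^2\le4K^2\,\E X^2\le Cn.
\]
For the lower bound, (1) shows that when $c$ is small and $n$ is large, every interval of length $c\sqrt n$ contains $s(n)$ with probability at most $1/2$.
\end{proof}

\begin{proof}[Proof of (3)]
Replacing $s(k)$ by $s(k)-\lambda k$, we may assume that $\lambda=0$.

\smallskip
\noindent\textit{Step 1: the walk spreads to both sides of $0$.}
Under $P_{Jn}$, write $s(Jn)$ as the sum of the increments $\Delta_i=s(in)-s((i-1)n)$, for $1\le i\le J$. Apply (W2) at the two ends of the $i$th block and integrate the tails. This gives
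\[
\E\Delta_i^+\le K_0\big(\E s(n)^++2K_0\big)\quad\text{and}\quad \E s(n)^-\le K_0\big(\E\Delta_i^-+2K_0\big),
\]
where $s(n)$ is distributed according to $P_n$. The average of the $\E\Delta_i$ tends to $0$ as $J\to\infty$. Hence $\E s(n)^-\le C(\E s(n)^++1)$, and the same holds with the signs exchanged.

One of $\E s(n)^\pm$ is at most $\E|s(n)-\E s(n)|$. By (2), both are therefore $O(\sqrt n)$, and so $\E s(n)^2\le Cn$. By (1), $\E|s(n)|\ge c\sqrt n$ for large $n$, so both of $\E s(n)^\pm$ are at least $c\sqrt n$. The Paley--Zygmund inequality gives $P_n(\pm s(n)\ge c\sqrt n)\ge c$ for each sign and all large $n$.

Now glue a large fixed number of blocks of nearly equal length, and then use Chebyshev's inequality. We obtain $c>0$ and $A$ such that for all large $m$,
\begin{equation}\label{eq.spread}
P_m\big(s(m)>3\sqrt m\big)\ge c\quad\text{and}\quad P_m\big(-A\sqrt m\le s(m)<-3\sqrt m\big)\ge c.
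\end{equation}

\noindent\textit{Step 2: exchanging tails.}
Put $r=2K+1+3K_0$ and take $g$ from Lemma \ref{lem.passage}. Let $n=m+g$ be large, so that $|y|\le3\sqrt m$. Let $s,s'$ be independent with law $P_m$ and put $w=s-s'$. With probability at least $c^2$, the paths $s$ and $s'$ satisfy the first and the second condition in \eqref{eq.spread} respectively.

On this event, $z=y-s'(m)$ satisfies $0<z\le(A+3)\sqrt m$ and $w(m)>z$. Let $k$ be the first time with $w(k)\ge z$, and let $j=\lfloor z\rfloor$. Then
\[
w|_{[0,k]}\in H_k(j,2K+1)\quad\text{and}\quad s(k)+\big(s'(m)-s'(k)\big)\in[y,y+2K].
\]
Take a union bound over $j$ and $k$, and cut both paths at time $k$. The term indexed by $(j,k)$ is at most $K_0$ times the $k$th term of \eqref{eq.swap}, with the second piece of $s'$ in the role of $s_2$. There are $O(\sqrt n)$ values of $j$, so
\[
c^2\le C\sqrt n\,P_n(|s(n)-y|\le C_r).\qedhere
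\]
\end{proof}

\section{Small values of quasimorphisms}\label{sec.qm}

This section is devoted to Theorem \ref{thm.qm}. Fix $D$ with $|\psi(xy)-\psi(x)-\psi(y)|\le D$ for all $x,y\in G$. Recall that $|\psi-\ov\psi|\le D$ and $\ov\psi(xy)=\ov\psi(yx)$.

The idea is that $\ov\psi$ can be computed almost exactly on a product whose junctions alternately have nearly maximal and nearly minimal defect. To produce such products we use biharmonic representatives, as in Burger--Monod \cite{BM} and Bj\"orklund--Hartnick \cite{BjH}. The use of nearly extremal configurations is inspired by Bradley's work on $\psi$-mixing \cite{Bradley}. Lemma \ref{lem.inverse} adapts the pigeonhole argument behind Atkinson's recurrence theorem \cite{Atkinson}.

\subsection{A harmonic representative}
Let $\mu$ be a probability measure on $G$ for which $\psi$ is integrable. Let $X,X_i$ $(i\in\Z)$ be independent with law $\mu$, and put $Z_n=X_1\cdots X_n$. By almost additivity there is a number $\tau(\mu)$ with $|\E\psi(Z_n)-n\tau(\mu)|\le D$ for all $n\geq 1$.

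Choose such a measure $\nu$ with full support, and consider
\[
\mu_p=\tfrac12\big(\nu+p\delta_a+(1-p)\delta_b\big),\qquad 0\le p\le1.
\]
The function $p\mapsto\tau(\mu_p)$ is a uniform limit of polynomials. It changes sign if $\psi(a)$ and $-\psi(b)$ are large. So we may fix $\mu$ with \emph{full support} and $\tau(\mu)=0$.

Let $(Z_j')$ be an independent copy of $(Z_j)$ and put
\[
F_N(x)=N^{-2}\sum_{i,j=1}^N\E\psi(Z_ixZ_j').
\]
Then $|F_N-\psi|\le4D$. By telescoping, $\E F_N(xX)$ and $\E F_N(Xx)$ both equal $F_N(x)+O(1/N)$. Let $F$ be a pointwise limit of a subsequence. By dominated convergence,
\[
|F-\psi|\le4D\quad\text{and}\quad\E F(xX)=F(x)=\E F(Xx).
\]

Define $\omega(x,y)=F(xy)-F(x)-F(y)$, and let $\omega_-$ and $\omega_+$ be its infimum and supremum. Then
\begin{equation}\label{eq.harm}
\E\omega(Xx,y)=\omega(x,y)=\E\omega(x,yX).
\end{equation}
Since $F+\omega_-$ is superadditive and $F+\omega_+$ is subadditive,
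\begin{equation}\label{eq.pin}
F(x)+\omega_-\le\ov\psi(x)\le F(x)+\omega_+.
\end{equation}

\begin{lemma}\label{lem.pad}
Let $\eta>0$, let $p,a,b,q\in G$ and let $e_1,e_2\in\{\omega_-,\omega_+\}$. Suppose that $|\omega(p,a)-e_1|\le\eta$ and $|\omega(b,q)-e_2|\le\eta$. Then there is a finite set $\mathcal B\subset G$ such that for every $x\in G$ there are $A,B\in\mathcal B$ for which $w=aAxBb$ satisfies
\[
|\omega(p,w)-e_1|\le5\eta\quad\text{and}\quad|\omega(w,q)-e_2|\le5\eta.
\]
\end{lemma}

\begin{proof}
Write
\begin{align*}
\langle x,z,y\rangle&=F(xzy)-F(xz)-F(zy)+F(z)\\
&=\omega(x,zy)-\omega(x,z)=\omega(xz,y)-\omega(z,y).
\end{align*}
By \eqref{eq.harm}, $\omega(x,Z_j)$ is a bounded martingale with increments $\langle x,Z_j,X_{j+1}\rangle$. Orthogonality of the increments gives
\[
\mu(y)\sum_{j\geq1}\E\langle x,Z_j,y\rangle^2\le(\omega_+-\omega_-)^2.
\]
The martingale $\omega(X_j\cdots X_1,y)$ gives the same bound with $\mu(x)$ in place of $\mu(y)$. Let $A,B$ be independent copies of $Z_J$, where $J$ is uniform on $\{1,\dots,N\}$ and independent of the $X_i$. Then
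\begin{equation}\label{eq.sep}
\E\langle x,A,y\rangle^2\le\frac{(\omega_+-\omega_-)^2}{N\max(\mu(x),\mu(y))}\quad\text{for all }x,y\in G.
\end{equation}

The quantity $\omega(p,aA)-e_1$ has constant sign, so \eqref{eq.harm} gives $\E|\omega(p,aA)-e_1|\le\eta$. Hence $|\omega(p,aA)-e_1|\le4\eta$ with probability at least $3/4$. The same holds for $|\omega(Bb,q)-e_2|$. Next,
\begin{align*}
\omega(p,w)-\omega(p,aA)&=\langle pa,A,xBb\rangle-\langle a,A,xBb\rangle,\\
\omega(w,q)-\omega(Bb,q)&=\langle aAx,B,bq\rangle-\langle aAx,B,b\rangle.
\end{align*}
Apply \eqref{eq.sep} conditionally on $B$ in the first line and on $A$ in the second. If $N$ is large in terms of $\eta,p,a,b,q$ alone, each line is at most $\eta$ in absolute value with probability at least $9/10$. Finally, choose a finite set $\mathcal B$ with $\Pb(A\in\mathcal B)\ge9/10$. The six failure probabilities add up to at most $9/10$, so suitable $A,B\in\mathcal B$ exist.
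\end{proof}

\subsection{Alternating products}
Fix $\delta>0$ and put $\eta=\delta/25$. Choose $u_0,v_0,u_1,v_1\in G$ with $\omega(u_0,v_0)\ge\omega_+-\eta$ and $\omega(v_1,u_1)\le\omega_-+\eta$. Lemma \ref{lem.pad}, with $(p,a,b,q)=(u_0,v_0,v_1,u_1)$ and any $x$, gives $v\in G$ with
\begin{equation}\label{eq.v}
\omega(u_0,v)\ge\omega_+-\delta/5\quad\text{and}\quad\omega(v,u_1)\le\omega_-+\delta/5.
\end{equation}
Define
\[
\Uc=\{u\in G:\ \omega(u,v)\ge\omega_+-\delta,\ \ \omega(v,u)\le\omega_-+\delta\}
\]
and $\pi(u)=F(u)+F(v)+\omega_-+\omega_+$. For $u\in\Uc$ we have
\begin{equation}\label{eq.pi}
F(uv)+\omega_-\ge\pi(u)-\delta\quad\text{and}\quad F(vu)+\omega_+\le\pi(u)+\delta.
\end{equation}
Let $u,u'\in\Uc$. By \eqref{eq.pin},
\[
F(uv)+F(u'v)+2\omega_-\le\ov\psi(uvu'v)=\ov\psi(vuvu')\le F(vu)+F(vu')+2\omega_+,
\]
and therefore
\begin{equation}\label{eq.almostadd}
|\ov\psi(uvu'v)-\pi(u)-\pi(u')|\le2\delta.
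\end{equation}

\begin{lemma}\label{lem.inverse}
For every $u\in\Uc$ there is $u'\in\Uc$ with $|\pi(u)+\pi(u')|\le3\delta$.
\end{lemma}

\begin{proof}
Call $i\in\Z$ \emph{good} if $(X_i,X_{i+1},X_{i+2})=(v,u,v)$ and, for all $k\ge1$,
\[
\omega(X_{i-k}\cdots X_{i-1},v)\ge\omega_+-\delta\quad\text{and}\quad\omega(v,X_{i+3}\cdots X_{i+2+k})\le\omega_-+\delta.
\]
Conditionally on $X_{i-1}=u_0$, the sequence $\omega_+-\omega(X_{i-k}\cdots X_{i-1},v)$ is a non-negative martingale. By \eqref{eq.v} it starts at a value at most $\delta/5$, so by the maximal inequality it never exceeds $\delta$ with probability at least $4/5$. The other inequality is treated in the same way, conditioning on $X_{i+3}=u_1$. The three requirements are independent and $\mu$ has full support, so $i$ is good with positive probability.

By the ergodic theorem, the good positive integers almost surely have positive density. By Kingman's theorem, $F(Z_n)=o(n)$ almost surely. The pigeonhole principle then provides good indices $i\ge2$ and $j\ge i+4$ with $|F(Z_{j-1})-F(Z_{i-1})|\le\delta$.

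Put $y=Z_{i-1}$ and $u'=X_{i+3}\cdots X_{j-1}$. Since $i$ and $j$ are good, we have $u'\in\Uc$ and $\omega(y,v)\ge\omega_+-\delta$. Moreover $Z_{j-1}=yvuvu'$. Using \eqref{eq.pi},
\begin{align*}
F(yvuvu')&\le F(y)+F(vu)+F(vu')+2\omega_+\le F(y)+\pi(u)+\pi(u')+2\delta,\\
F(yvuvu')&\ge F(yv)+F(uv)+F(u')+2\omega_-\ge F(y)+\pi(u)+\pi(u')-2\delta.
\end{align*}
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.qm}]
Take $\delta=\ep/6$. Apply Lemma \ref{lem.pad} with $(p,a,b,q)=(v,u_1,u_0,v)$ and with $\delta/5$ in place of $\eta$. It gives a finite set $\mathcal B$ such that for each $x\in G$ there are $A,B\in\mathcal B$ with $u_x:=u_1AxBu_0\in\Uc$.

The numbers $\pi(u_x)$ with $|\psi(x)|\le L$ form a bounded set. Choose a finite $\delta$-net in this set and apply Lemma \ref{lem.inverse} to each of its points. We obtain a finite set $\Uc_0\subset\Uc$ such that for each of these $x$ some $u'\in\Uc_0$ satisfies $|\pi(u_x)+\pi(u')|\le4\delta$. By \eqref{eq.almostadd},
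\[
|\ov\psi(x\cdot Bu_0vu'vu_1A)|=|\ov\psi(u_xvu'v)|\le6\delta=\ep.
\]
The element $Bu_0vu'vu_1A$ lies in a finite set that does not depend on $x$.
\end{proof}

\section{Counting elements and conjugacy classes}\label{sec.count}

In this section we fix $d\in\Dc_\G$ and $\varphi\in\Vc_\G$ such that $\varphi-\tau d$ is unbounded for every $\tau\in\R$. The main case is $\varphi=d_\ast$, with $d,d_\ast$ not roughly similar. We let $\theta(t)$ be the abscissa of convergence of $b\mapsto\sum_xe^{-t\varphi(x)-bd(x)}$.

\subsection{Spheres as coarse walks}
Let $R\ge1$ bound $d$ on the generators and put $S_n=\{x\in\G:|d(x)-n|\le R\}$. For each $x$ choose a geodesic $[o,x]$. Let $x_k$ be its first vertex with $d(x_k)\ge k$, or $x$ itself if there is none. Define a path of length $n$ by
\[
s_x^n(k)=\varphi(x_k),\qquad0\le k\le n.
\]
For $t\in\R$, let $W_n(t)=\sum_{x\in S_n}e^{-t\varphi(x)}$. Let $P_n^t$ be the law of $s_x^n$ when $x\in S_n$ is chosen with probability $e^{-t\varphi(x)}/W_n(t)$.

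\begin{proposition}\label{prop.sphere}
We have $W_n(t)\asymp e^{n\theta(t)}$, and $(P_n^t)_n$ is a coarse walk. The constants, including the data in (W4), are uniform for $t$ in a compact interval.
\end{proposition}

\begin{proof}
Say that $x'$ is a \emph{modification} of $x$ if $x'=axb$ with $|a|,|b|=O(1)$. By \eqref{eq.add}, a point at bounded distance from $[o,x]$ on which $d$ equals $k+O(1)$ is at bounded distance from $x_k$. Together with thinness of triangles and \eqref{eq.add}, this gives the following facts whenever $d(x)=n+O(1)$. Paths are compared in the supremum norm.
\begin{enumerate}
\item[(a)] The path $s_x^n$ has bounded increments, and $s^n_x(n)=\varphi(x)+O(1)$.
\item[(b)] If $x'=axb$ is a modification of $x$, then $s^n_{x'}=s^n_x+O(1)$. Indeed, $x_k'$ is near $ax_k$.
\item[(c)] If $d(y)=m+O(1)$ and $x$ is at bounded distance from $[o,xy]$, then $s_{xy}^{n+m}=s_x^n*s_y^m+O(1)$. Indeed, $(xy)_k$ is near $x_k$ for $k\le n$, and $(xy)_{n+k}$ is near $xy_k$.
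\item[(d)] The path $s^n_{x^{-1}}$ is within $O(1)$ of the reversal of $s_x^n$. Indeed, $(x^{-1})_k$ is near $x^{-1}x_{n-k}$.
\end{enumerate}
Also, any $x$ with $d(x)=n+O(1)$ has a modification in $S_n$. To find one, move $x$ into the semigroup $G$ of Lemma \ref{lem.G}. Multiply it on the right by a bounded power of a fixed infinite order element of $G$, obtaining $x'$ with $n\le d(x')\le n+O(1)$. Then take $x'_n$.

Define a map $S_{n+m}\to S_n\times S_m$ by sending $x$ to modifications of $x_n$ and $x_n^{-1}x$. Define a map $S_n\times S_m\to S_{n+m}$ by sending $(x,y)$ to a modification of $x'y'$, where $x',y'\in G$ are modifications of $x,y$. Both maps have fibres of bounded size. For the second map this holds because $x'$ is near $(x'y')_n$. By (a), (b) and (c), both maps respect concatenation of paths, and addition of the values of $\varphi$, up to $O(1)$.

It follows that $W_{n+m}(t)\asymp W_n(t)W_m(t)$ and that (W2) holds. Fekete's lemma gives $W_n(t)\asymp e^{n\vartheta}$ for some $\vartheta$. The series defining $\theta(t)$ is comparable to $\sum_nW_n(t)e^{-bn}$, so $\vartheta=\theta(t)$. Condition (W1) follows from (a). Condition (W3) follows from (d), since inversion preserves $S_n$ and $\varphi$.

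For (W4), suppose that the oscillation of $\varphi$ on $S_n$ is bounded independently of $n$, and pick $c_n\in\varphi(S_n)$. The first map shows that $c_{n+m}=c_n+c_m+O(1)$. Then $c_n=\tau n+O(1)$ for some $\tau$, and $\varphi-\tau d$ is bounded, contrary to our assumption. So (W4) holds, witnessed by the same group elements for all $t$. The two maps do not depend on $t$ either, which gives the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.manhattan}]
We argue for general $\varphi$. The functions $\theta_n=\frac1n\log W_n$ converge pointwise to $\theta$, and $n\theta_n''(t)$ is the variance of $\varphi(x)$ for the weighted measure on $S_n$. By (a) and Theorem \ref{thm.walk}(2), we have $C^{-1}\le\theta_n''\le C$ on $I$ for all large $n$. Hence $\theta(t)-t^2/(2C)$ is convex on $I$ and $\theta(t)-Ct^2/2$ is concave on $I$. As $I$ is arbitrary, $\theta$ is differentiable and satisfies the stated bounds.
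\end{proof}

\subsection{Group elements}
Fix $t$ and put
\[
\lambda=-\theta'(t),\quad h=\theta(t)+\lambda t,\quad\psi=\varphi-\lambda d,\quad\rho=t\varphi+\theta(t)d=hd+t\psi.
\]
The weight of $x\in S_n$ is comparable to $e^{-\rho(x)}$. By convexity $\theta_n'(t)\to\theta'(t)$, so $\E s(n)/n\to\lambda$ under $P_n^t$. Consider the sets
\[
\mathcal E(n,y,r)=\{x\in\G:|d(x)-n|\le r,\ |\psi(x)-y|\le r\}.
\]
On such a set $\rho=hn+ty+O_r(1)$. So Theorem \ref{thm.walk} gives, for every $r$ and for some $r_1$,
\begin{align}
\#\mathcal E(n,y,r)&\le C_r\,e^{hn+ty}n^{-1/2}&&\text{for all }n\ge1,\ y\in\R,\label{eq.up}\\
\#\mathcal E(n,y,r_1)&\ge c\,e^{hn+ty}n^{-1/2}&&\text{for large $n$ and }|y|\le2\sqrt n.\label{eq.low}
\end{align}
By \eqref{eq.low}, these sets are non-empty. Hence $\psi$ is unbounded above and below on $\G$, and so also on $G$. Taking $y=0$ in \eqref{eq.up} gives $1\le Ce^{hn}n^{-1/2}$ for large $n$, so $h>0$.

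We also need the inequality
\begin{equation}\label{eq.pos}
\rho(x)\ge c|x|-C.
\end{equation}
For $\varphi=d_\ast$ it is contained in \cite[Prop.~4.1]{CRman}; here is a direct argument. Since $W_n(u)\asymp e^{n\theta(u)}$, the function $u\varphi+\theta(u)d$ is bounded below for every $u$. For $u=(1+\delta)t$ this function equals
\[
(1+\delta)\rho-\big[(1+\delta)\theta(t)-\theta((1+\delta)t)\big]d.
\]
The bracket is $\delta h+o(\delta)$, which is positive for small $\delta>0$. This proves \eqref{eq.pos}.

\subsection{Conjugacy classes}
Let
\[
\Cc(n,y,r)=\{[x]\in\conj:|\ell_d[x]-n|\le r,\ |\ell_\psi[x]-y|\le r\}.
\]
To pass from elements to classes we count cyclic permutations, as in \cite{CK,AC}.

\begin{proposition}\label{prop.conj}
The following hold.
\begin{enumerate}
\item $\#\Cc(n,y,1)\le Ce^{hn+ty}n^{-3/2}$ for all $n\ge1$ and $y\in\R$.
\item There is $r_2\geq 1$ such that $\#\Cc(n,y,r_2)\ge ce^{hn+ty}n^{-3/2}$ for all large $n$ and $|y|\le2\sqrt n$.
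\item For every $\ep>0$ there are $r,c>0$ such that, for all large $n$, at least $ce^{hn}n^{-3/2}$ classes satisfy $|\ell_d[x]-n|\le r$ and $|\ell_\psi[x]|\le\ep$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Only finitely many classes have bounded length, so we may assume that $n$ is large. Represent each class in $\Cc(n,y,1)$ by a word of minimal length $m\asymp n$, and consider its cyclic shifts by $k$ letters for $0\le k\le m/2$. By \eqref{eq.min}, they all lie in $\mathcal E(n,y,r)$ for a fixed $r$. Call the class \emph{regular} if no element of $\G$ is represented by more than $\kappa$ of these shifts. A regular class contains at least $cn$ elements of $\mathcal E(n,y,r)$, so \eqref{eq.up} gives the required bound for regular classes.

If $z$ has infinite order, its centraliser is virtually cyclic with infinite centre. It therefore admits a surjection $\chi$ onto $\Z$ whose kernel has order at most $\kappa$, and so it has at most $\kappa$ torsion elements. On this centraliser $\ell_d$ is a multiple of $|\chi|$, and the multiple is bounded below independently of $z$. Hence the centraliser has at most $Cn$ elements with $d\le n+r$.

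Suppose now that $\kappa+1$ of the shifts represent the same element $w$. The earliest of them is a geodesic word for $w$ with $\kappa+1$ distinct prefixes, of length at most $m/2$, that commute with $w$. One of these prefixes $z$ has infinite order. By \eqref{eq.add} and \eqref{eq.pos}, we have $d(z)\le n+C$ and
\[
\rho(w)\ge\rho(z)+\rho(z^{-1}w)-C\ge\rho(z)+cn-C.
\]
Choosing one such $w$ in each irregular class, we get
\[
\sum_we^{-\rho(w)}\le Cne^{-cn}\sum_{d(z)\le n+C}e^{-\rho(z)}\le Cn^2e^{-cn}.
\]
Since $\rho(w)=hn+ty+O(1)$, there are at most $Cn^2e^{-cn}e^{hn+ty}$ irregular classes. This proves (1).

(2) By Lemma \ref{lem.G}, each $x\in\mathcal E(n,y,r_1)$ has a modification $x'\in G$, and $x\mapsto x'$ has fibres of bounded size. The functions $d-\ell_d$ and $\psi-\ell_\psi$ are bounded on $G$, so $[x']\in\Cc(n,y,r_2)$ for a fixed $r_2$. By \eqref{eq.reps}, each class contains at most $Cn$ of the elements $x'$. Now apply \eqref{eq.low}.

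(3) Take $y=0$ in the last argument, so that $|\psi(x')|$ is uniformly bounded. Apply Theorem \ref{thm.qm} to $\psi|_G$, whose homogenisation is $\ell_\psi$. It gives a finite set $\mathcal F\subset G$, independent of $n$, and for each $x$ an element $f\in\mathcal F$ with $|\ell_\psi[x'f]|\le\ep$. The element $x'f$ lies in $G$ and is a modification of $x$, with constants depending on $\ep$. We conclude as in (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.slopes}]
Take $\varphi=d_\ast$, so that $\ell_\psi=\ell_{d_\ast}-\lambda\ell_d$. We have already seen that $h>0$. Write $I(L)=\int_{-L}^Le^{tu}\,du$.

Each class counted by $N_\lambda(T,L)$ lies in $\Cc(n,y,1)$ for some integers $1\le n\le T+1$ and $|y|\le L+1$. For $L\ge\ep$ we have $\sum_{|y|\le L+1}e^{ty}\le C_\ep I(L)$. Summing Proposition \ref{prop.conj}(1) gives the upper bound.

Suppose that $r_2\le L\le\sqrt T$, and take $n=\lfloor T-r_2\rfloor$. The sets $\Cc(n,y,r_2)$ with $y\in3r_2\Z$ and $|y|\le L-r_2$ are disjoint, and their classes are counted by $N_\lambda(T,L)$. The sum of $e^{ty}$ over these $y$ is at least $cI(L)$, so Proposition \ref{prop.conj}(2) gives the lower bound. If $\ep\le L<r_2$, then $I(L)\le I(r_2)$, and we use Proposition \ref{prop.conj}(3) with $n=\lfloor T-r\rfloor$.
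\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We have $\theta(0)=v_d$ and $\theta(v_{d_\ast})=0$. So there is $t\in(0,v_{d_\ast})$ with $-\theta'(t)=\lambda:=v_d/v_{d_\ast}$. By convexity, the supremum defining $\beta$ is attained at $t$, and hence $h=\theta(t)+\lambda t=v_d-\beta$. The quantity to be estimated is $N_\lambda(T,\ep/v_{d_\ast})$, so Theorem \ref{thm.slopes} applies.
\end{proof}

\section{Applications and examples}\label{sec.app}

\subsection{Subset rigidity}

\begin{proof}[Proof of Corollary \ref{cor.rigid}]
Put $\varphi=d_\ast-d$ and suppose that $\ell_\varphi$ is bounded on $E$ but not identically zero. If $\varphi-\tau d_0$ is bounded for some $\tau$, then $\tau\ne0$ and $E$ is finite, which is excluded. Otherwise we apply Section \ref{sec.count} to the pair $d_0,\varphi$ with $t=0$, so that $h=v_{d_0}$. The classes of $E$ with $|\ell_{d_0}-n|\le1$ have $\ell_\psi=-\lambda n+O(1)$. By Proposition \ref{prop.conj}(1), there are $O(e^{hn}n^{-3/2})$ of them. Summing over $n\le T+1$ contradicts the hypothesis on $E$.

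For the last assertion, choose $d_\ast\in\Dc_\G$ not roughly similar to $d_0$, which is possible by \cite{Reyes}. Let $d=\lambda d_0$ with $\lambda=-\theta_{d_\ast/d_0}'(0)>0$, and let $E$ be the set of classes with $|\ell_d-\ell_{d_\ast}|\le1$. By Theorem \ref{thm.slopes} with $t=0$, the limit superior for $E$ is positive and finite. In particular $E\neq\conj$, so $\ell_d\ne\ell_{d_\ast}$.
\end{proof}

\subsection{Limits of the main theorem}

\begin{proof}[Proof of Proposition \ref{prop.examples}]
Let $a,b$ be a free basis of $\G$.

(1) Let $d,d_\ast$ be the word metrics for $\{a,b\}^{\pm1}$ and $\{a,b,ab\}^{\pm1}$. The first Cayley graph is a tree. The second is a tree of triangles with three triangles at each vertex. Their spheres have $4\cdot3^{n-1}$ and $6\cdot4^{n-1}$ elements, so $v_d/v_{d_\ast}=\log3/\log4$ is irrational. Translation lengths for word metrics on hyperbolic groups are rational \cite[Ch.~III.$\Gamma$.3]{BH}, and here they are positive on non-trivial classes. The claim follows.

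(2) Give $a^k$ the weight $\lceil\sqrt2\,|k|\rceil$ and $b^k$ the weight $|k|$. Let $d(x,y)$ be the sum of the weights of the maximal powers of $a$ and $b$ in the reduced word for $x^{-1}y$. The weights are subadditive in $k$, so $d$ is a left-invariant metric, and it is bi-Lipschitz to the word metric. The Gromov product of $x$ and $y$ at $o$ equals $d(o,p)+O(1)$, where $p$ is their longest common prefix. Hence $d$ is hyperbolic and $d\in\Dc_\G$. Define $d_\ast$ by exchanging the roles of $a$ and $b$, so that $v_d=v_{d_\ast}$.

The pair $(\ell_d,\ell_{d_\ast})$ equals $|k|(\sqrt2,1)$ on $[a^k]$ and $|k|(1,\sqrt2)$ on $[b^k]$. It lies in $\Z^2$ on every other class. In particular, $d$ and $d_\ast$ are not roughly similar.

Suppose that $p\ell_d+q\ell_{d_\ast}$ is integer valued. On $[a^kb]$ with $k\ge1$, the pair of lengths is $(\lceil\sqrt2k\rceil+1,\,k+2)$. Its successive differences take both values $(1,1)$ and $(2,1)$, so $p,q\in\Z$. Evaluating on $[a]$ and $[b]$ then gives $p=q=0$. Thus $d,d_\ast$ are independent.

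For any $\ep>0$, only finitely many powers of $a$ and $b$ are counted in Theorem \ref{thm.main}. So the count takes the same value at $T=n$ and at $T=n+\frac12$ for all large integers $n$. The ratio of the normalised counts at these two values tends to $e^{(v_d-\beta)/2}>1$. By Theorem \ref{thm.main}, the normalised count stays between two positive constants, so it has no limit.
\end{proof}

\end{document}
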